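\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\trop}{\mathbb{T}}
\newcommand{\plac}[1]{\mathbb{P}_{#1}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\numberwithin{equation}{section}

\begin{document}
\title[Minimum Tropical Dimension of Plactic Monoids]{The Minimum Dimension of Tropical Representations of Plactic Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for $n\geq 6$, the least dimension of a faithful tropical matrix representation of the plactic monoid of rank $n$ is exactly $2^{n-1}+3$. This dimension is attained by explicit upper triangular matrices of about half the size of those of Johnson and Kambites. The lower bound applies to arbitrary tropical matrices, and proves the conjecture of Johnson and Kambites that the dimension must grow exponentially with base at least $2$. In ranks $1$ to $4$ the least dimensions are $1$, $2$, $5$ and $10$; in rank $5$ the least dimension is $18$ or $19$.
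\end{abstract}

\maketitle

The \textit{plactic monoid} $\plac{n}$ has as its elements the Young tableaux over an $n$-letter alphabet, multiplied by Schensted's insertion algorithm \cite{Schensted}. Following the work of Knuth \cite{Knuth} and of Lascoux and Sch\"utzenberger \cite{LS}, it has become a basic object of algebraic combinatorics. More recently it has been studied through its representations by matrices over the \textit{tropical semiring}.

Faithful tropical representations of $\plac{3}$, of dimension $6$, were found by Izhakian \cite{Izhakian} and by Cain \textit{et al} \cite{Cain}. Johnson and Kambites \cite{JK} then constructed one for every $\plac{n}$, and deduced that each of these monoids satisfies a non-trivial identity. Their representation has dimension $2^n$, which drops to $2^n-2$ when two redundant blocks are deleted. They conjectured \cite[Section 2]{JK} that the dimension of any family of faithful tropical representations grows exponentially in $n$, with base at least $2$. Subsequent work has concerned identities \cite{Aird1,Aird2} and the quotient represented by a single block \cite{JM}. We are not aware of an earlier representation of dimension below $2^n-2$, or of an earlier exponential lower bound.

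Write $d(n)$ for the least dimension of a faithful tropical representation of $\plac{n}$, not necessarily triangular. We shall prove that
$$d(n)\ =\ 2^{n-1}+\min(n-2,\,3)\qquad\text{for all } n\geq 2 \text{ with } n\neq 5,$$
and that this dimension is attained by upper triangular matrices. In particular the conjecture is true. In rank $5$ our bounds differ by one, and we show only that $d(5)$ is $18$ or $19$.

For the upper bound we take the blocks of \cite{JK} and make each overlap the next in about half of its rows. This creates matrix entries which violate the Knuth relations, but three extra rows of large weight suffice to drown all of them out. For the lower bound we show that every representation is approximated by one arising from a weighted poset, and we test this poset against reduced words for permutations. The closest precedent known to us is the theorem of Mazorchuk and Steinberg \cite{MS} that the $0$-Hecke monoid of the symmetric group $S_n$ needs dimension $2^n-n-1$ over a field. There too, reduced words act on the $k$-subsets of $\{1,\dots,n\}$ and every $k$ must contribute; their proof is module-theoretic, and we do not use it.

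There are five sections. Section~\ref{sec_prelim} fixes notation and states the result we need from \cite{JK}. Section~\ref{sec_rep} constructs the new representation. Section~\ref{sec_sys} extracts from an arbitrary faithful representation a finite combinatorial structure, which we call a system. Section~\ref{sec_count} counts the elements of a system and proves that $d(n)\geq 2^{n-1}$, and Section~\ref{sec_exact} determines the additive constant.

\section{Preliminaries}\label{sec_prelim}

We write $[l,m]$ for the set of integers from $l$ to $m$, and $[n]$ for $[1,n]$; the same bracket notation is used for intervals in posets. A binomial coefficient $\binom ab$ is $0$ unless $0\leq b\leq a$. For a word $w=w_1\cdots w_{|w|}$ over $[n]$, let $w^{(N)}=w_1^N\cdots w_{|w|}^N$.

The monoid $\plac{n}$ is generated by $[n]$ subject to $bca=bac$ for $a<b\leq c$ and $cab=acb$ for $a\leq b<c$. Its elements correspond to tableaux, each represented both by its row reading and by its column reading; see \cite{Fulton}. In particular, every element is a product of at most $n(n+1)/2$ powers of letters. For $S\subseteq[n]$ let $c_S$ be the word listing $S$ in decreasing order. Reading a rectangular tableau in both ways shows that $c_S^N=c_S^{(N)}$ in $\plac{n}$. Multiplication by $z=c_{[n]}$ on either side adjoins a full column, so $z$ is central and cancellable.

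The tropical semiring $\trop$ is $\mathbb{R}\cup\{-\infty\}$ under maximum and addition. A \textit{representation} of dimension $d$ is a semigroup morphism to the semigroup $M_d(\trop)$ of $d\times d$ matrices, and it is \textit{faithful} if it is injective.

A \textit{weighted poset} is a finite poset $Q$, whose elements we call \textit{states}, with a function $\chi_q:[n]\to\mathbb{R}$ for each $q\in Q$. We extend $\chi_q$ additively to words. For $p\leq q$ define
$$F(w)_{p,q}\ =\ \max\Big\{\sum_t\chi_{r_t}(w_t)\ :\ p\leq r_1\leq\dots\leq r_{|w|}\leq q\Big\},$$
and put $F(w)_{p,q}=-\infty$ if $p\nleq q$. Then $F(uv)=F(u)F(v)$, and the matrices are upper triangular with respect to any linear extension of $Q$. An optimal chain can be chosen constant along each power of a letter, so
\begin{equation}\label{eq_scale}
F(w^{(N)})_{p,q}=N\,F(w)_{p,q}.
\end{equation}
We call $Q$ \textit{plactic} if $F$ factors through $\plac{n}$.

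\begin{lemma}\label{lem_column}
If $Q$ is plactic and $p\leq q$, then $F(c_S)_{p,q}=\max_{r\in[p,q]}\chi_r(c_S)$.
\end{lemma}
\begin{proof}
By \eqref{eq_scale} we have $NF(c_S)_{p,q}=F(c_S^N)_{p,q}$. A chain changes state fewer than $|Q|$ times, so the right-hand side is $N\max_r\chi_r(c_S)+O(1)$. Now let $N\to\infty$.
\end{proof}

Let $\Gamma_k$ be the set of $k$-subsets of $[n]$, with $S\leq T$ if $|S\cap[i]|\geq|T\cap[i]|$ for all $i$. This is a lattice with least element $[k]$. We take $\chi_S$ to be the indicator function of $S$, and write $\rho_k$ for the resulting map $F$. These maps are the diagonal blocks of the representation of Johnson and Kambites, whose main theorem we use in the following form.

\begin{theorem}[{\cite[Section 2]{JK}}]\label{thm_JK}
Each $\Gamma_k$ is plactic, and an element $w\in\plac{n}$ is determined by the entries $\rho_k(w)_{[k],J}$ for $k\in[n]$ and $J\in\Gamma_k$.
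\end{theorem}

With \eqref{eq_scale}, this shows that $w\mapsto w^{(N)}$ induces an injective endomorphism of $\plac{n}$. Clearly $d(1)=1$. Also $d(2)=2$, since $\plac{2}$ is not commutative and $\rho_1$ is faithful on it. From now on the plactic monoid under consideration has rank $n\geq3$.

\section{Smaller Tropical Representations of Plactic Monoids}\label{sec_rep}

Let $Q_0$ be the set of vectors $h\in\mathbb{Z}^{n-1}$ such that
$$h_{i-1}-h_i\in\{0,1\}\ \text{ for } 2\leq i\leq n-1,\qquad\text{and}\qquad 0\leq h_1+h_{n-1}\leq3.$$
Each choice of the $n-2$ differences leaves two choices for $h_1$, so $|Q_0|=2^{n-1}$. Let $\preceq$ be the componentwise order. Put $\alpha(h)=h_1$ and $\beta(h)=h_{n-1}$, and define $\chi_h(x)=h_{x-1}-h_x$, where $h_0=h_n=0$. Call a pair $p\preceq q$ \textit{short} if $\alpha(q)-\alpha(p)\leq1$ and $\beta(q)-\beta(p)\leq1$.

\begin{lemma}\label{lem_short}
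The $\preceq$-interval of a short pair is isomorphic to an interval of some $\Gamma_k$, by a map which changes all the weights $\chi_h$ by one fixed function. For each $k\in[n-1]$, the whole of $\Gamma_k$ arises in this way.
\end{lemma}
\begin{proof}
Given $k$ and an integer $m$, send $S\in\Gamma_k$ to the vector with $h_i=m-|S\cap[i]|$. This is an order embedding, and $\chi_h-\chi_S$ does not depend on $S$. Its image consists of all integer vectors with differences $h_{i-1}-h_i\in\{0,1\}$ and with $h_1\in\{m-1,m\}$ and $h_{n-1}\in\{m-k,m-k+1\}$. For a short pair $(p,q)$ take $m=\alpha(p)+1$ and $k=m-\beta(p)$, and note that the bounds on $h_1+h_{n-1}$ hold automatically between $p$ and $q$. For the second claim take $m=\lfloor k/2\rfloor+1$, for which the whole image lies in $Q_0$.
\end{proof}

We now adjoin three states $D_c$, indexed by the residues $c$ modulo $3$. Each gives every letter the same weight $L$, chosen larger than all the $\chi_h(x)$. We declare that
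\begin{align*}
h<D_c&\quad\text{if }\alpha(h)\leq i\text{ and }\beta(h)\leq1-i\text{ for some }i\equiv c,\\
D_c<h&\quad\text{if }\alpha(h)\geq j\text{ and }\beta(h)\geq2-j\text{ for some }j\equiv c+2.
\end{align*}
The first condition defines a $\preceq$-down-set on which $\alpha+\beta\leq1$, and the second an up-set on which $\alpha+\beta\geq2$. Hence these relations and $\preceq$ generate a partial order $\leq$ on $Q=Q_0\cup\{D_0,D_1,D_2\}$. For $p,q\in Q_0$ we have $p\leq q$ exactly when $p\preceq q$ or some $D_c$ lies between $p$ and $q$.

\begin{lemma}\label{lem_between}
A pair $p\preceq q$ is short if and only if no $D_c$ lies between $p$ and $q$.
\end{lemma}
\begin{proof}
Suppose $p<D_c<q$, as witnessed by $i$ and $j$. Since $j\equiv i+2$, either $j\geq i+2$ and $\alpha$ increases by at least $2$, or $j\leq i-1$ and $\beta$ does. Conversely, suppose the pair is not short. Then $0\leq\alpha(p)+\beta(p)\leq1$. If $\alpha$ increases by at least $2$, then $i=\alpha(p)$ and $j=i+2$ are witnesses. If $\beta$ does, then $i=1-\beta(p)$ and $j=i-1$ are witnesses.
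\end{proof}

\begin{theorem}\label{thm_upper}
For $n\geq3$, the monoid $\plac{n}$ has a faithful representation by upper triangular tropical matrices of dimension $2^{n-1}+\min(n-2,3)$.
\end{theorem}
\begin{proof}
Let $p\leq q$ in $Q$. If $[p,q]$ contains some $D_c$, then $F(w)_{p,q}=L|w|$. Otherwise $(p,q)$ is short and $[p,q]$ is its $\preceq$-interval. By Lemma~\ref{lem_short}, $F(w)_{p,q}$ is then an entry of some $\rho_k(w)$ plus a linear function of the numbers of occurrences of the letters. So $Q$ is plactic, by Theorem~\ref{thm_JK}.

From $F(w)$ we can read off $|w|$ at any $D_c$. The diagonal entries of the copy of $\Gamma_1$ give the differences between the numbers of occurrences of the letters, and hence these numbers themselves. We can therefore recover every $\rho_k(w)$, and with them the element $w$.

Finally, the proof of Lemma~\ref{lem_between} needs only $D_0$ when $n=3$, and only $D_0$ and $D_2$ when $n=4$. In these ranks the other new states may be omitted.
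\end{proof}

\begin{example}
For $n=3$, list the states as $(0,0)$, $(1,0)$, $(1,1)$, $D_0$, $(2,1)$ and take $L=2$. With blanks standing for $-\infty$, the generators $1$, $2$, $3$ are represented by
$$\left(\begin{smallmatrix}0&0&0&2&2\\&-1&-1&&-1\\&&-1&&-1\\&&&2&2\\&&&&-2\end{smallmatrix}\right),\qquad
\left(\begin{smallmatrix}0&1&1&2&2\\&1&1&&1\\&&0&&1\\&&&2&2\\&&&&1\end{smallmatrix}\right),\qquad
\left(\begin{smallmatrix}0&0&1&2&2\\&0&1&&1\\&&1&&1\\&&&2&2\\&&&&1\end{smallmatrix}\right).$$
The first three states form a copy of $\Gamma_1$, and the second, third and fifth a copy of $\Gamma_2$. The state $D_0$ is needed only for the top right entry.
\end{example}

\section{From Representations to Systems}\label{sec_sys}

We begin with the notions on which the lower bound rests. Regard a sequence $u=(i_1,\dots,i_\ell)$ as instructions to rearrange a list of numbers: at step $t$ the entries in positions $i_t$ and $i_t+1$ are swapped, and the one moving right must be strictly the larger. A \textit{sorting sequence} for $[l,m]$ is one which takes a strictly decreasing list in positions $l,\dots,m$ to increasing order. (These are the reduced words for the longest permutation.) For $k\in[n-1]$, a \textit{$k$-sequence} of rank $n$ is one which takes a list $y_1>\dots>y_k=y_{k+1}>\dots>y_n$ to weakly increasing order. Every $k$-sequence has length $\binom n2-1$.

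Let $Q$ be a finite poset with functions $a_1,\dots,a_{n-1}:Q\to\mathbb{R}$. We say that $u$ \textit{traverses} a pair $p\leq q$ if there is a chain $p=r_0\leq\dots\leq r_\ell\leq q$ in which $r_{t-1}$ and $r_t$ agree in every $a_i$ with $i\neq i_t$, and $r_\ell$ and $q$ agree in every $a_i$. If a subsequence of $u$ traverses a pair, then so does $u$.

We call $Q$ a \textit{system of rank $n$} if its pairs $p\leq q$ are divided into \textit{good} and \textit{bad} ones in such a way that, for every good pair $(p,q)$:
\begin{itemize}
\item[(S1)] every comparable pair in $[p,q]$ is good, and $a_i(p)\leq a_i(q)$ for all $i$;
\item[(S2)] if $l<m$ and $a_i(p)=a_i(q)$ for all $i\notin[l,m-1]$, then every sorting sequence for $[l,m]$ traverses $(p,q)$.
\end{itemize}
For $k\in[n-1]$, a good pair is \textit{$k$-critical}, or critical of \textit{type} $k$, if no $k$-sequence traverses it. By convention every good pair is critical of the \textit{trivial} types $0$ and $n$. The system \textit{has $c$ barriers} if there are down-sets $A_1,\dots,A_c$ and up-sets $B_1,\dots,B_c$ such that the set of bad pairs is $\bigcup_jA_j\times B_j$. In that case the interval of a good pair cannot meet both $A_j$ and $B_j$.

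Our aim in this section is to obtain from a faithful representation systems containing critical pairs of all types. The first lemma is a weak form of the well-known periodicity of tropical matrix powers (see \cite{Butkovic}).

\begin{lemma}\label{lem_powers}
For $X\in M_d(\trop)$ there is a finite set of affine functions such that, for all $m\geq1$, each finite entry of $X^m$ is the value at $m$ of one of them.
\end{lemma}
\begin{proof}
Such an entry is the weight of an optimal walk of length $m$. A sufficiently long walk has a simple cycle whose removal leaves the set of visited vertices unchanged. So our walk consists of a walk of bounded length together with simple cycles on its vertices, and any collection of such cycles can be reinserted. Let $Z$ be a removed cycle of greatest mean weight $\lambda$. We may replace $|Z|$ copies of another cycle $Z'$ by $|Z'|$ copies of $Z$ without loss, and so assume that boundedly many cycles other than $Z$ occur. The weight is then $\lambda m+\gamma$, with $(\lambda,\gamma)$ in a finite set.
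\end{proof}

The \textit{height} of a state $q$ in a weighted poset is $\chi_q(z)$.

\begin{lemma}\label{lem_poset}
If $\plac{n}$ has a faithful representation of dimension $d$, then it has a faithful representation $\phi$, and there is a plactic weighted poset $Q$ with $|Q|\leq d$, such that:
\begin{itemize}
\item[(i)] if $u,v$ are non-empty and $F(u)=F(v)$, then corresponding entries of $\phi(u)$ and $\phi(v)$ are both $-\infty$ or differ by at most a constant independent of $u$ and $v$;
\item[(ii)] if $q$ has smaller height than $r$, then $\chi_q(x)<\chi_r(x)$ for every letter $x$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\phi$ be faithful of dimension $d$. The positions of the finite entries of a matrix form a binary relation, its \textit{support}, and taking supports is a morphism to a finite monoid. Choose $m$ so that all $m$th powers in that monoid are idempotent. Let $e$ and $e_x$ be the supports of $\phi(z^m)$ and $\phi(x^mz^m)$. These are idempotents with $ee_x=e_xe=e_x$, and $e_n\cdots e_1=e$ because $z^m=n^m\cdots1^m$. Hence $e_n=e_ne=e_ne_n\cdots e_1=e$, and in the same way $e_{n-1}=\dots=e_1=e$. Composing $\phi$ with the injective endomorphism $w\mapsto w^{(m)}z^{m|w|}$, we may thus assume that $\phi(w)$ has support $e$ for every non-empty $w$.

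The relation $e$ is transitive. On the indices $i$ with $(i,i)\in e$ it is a preorder; let $Q$ be the poset of its equivalence classes. An entry of $\phi(w)$ is the greatest weight of a walk in $e$, with the $t$th step weighted by $\phi(w_t)$. Below, $O(1)$ is uniform over non-empty words.

Fix a class $q$ and $i\in q$, and put $g(w)=\phi(w)_{i,i}$. Altering the first and last vertices of a walk shows that $\phi(w)_{j,j'}=g(w)+O(1)$ for all $j,j'\in q$, and hence that $g(uv)=g(u)+g(v)+O(1)$. It follows that for each letter $x$ there is a real number $\chi_q(x)$ with $g(x^N)=N\chi_q(x)+O(1)$. Every element is a product of boundedly many powers of letters, so $g(w)=\chi_q(w)+O(1)$. This makes $Q$ a weighted poset.

By transitivity, all but at most $d$ steps of any walk stay within a class, and the classes are visited in increasing order. Conversely, a chain of classes can be followed by a walk at the cost of boundedly many steps. Therefore, for $(i,j)\in e$,
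\begin{equation}\label{eq_coarse}
\phi(w)_{i,j}=\max_{p,q}F(w)_{p,q}+O(1),
\end{equation}
where $p$ ranges over the classes reachable from $i$, and $q$ over those from which $j$ is reachable. This proves (i). For $p\leq q$, $i\in p$ and $j\in q$, equations \eqref{eq_scale} and \eqref{eq_coarse} give $F(w)_{p,q}=\lim_N\phi(w^{(N)})_{i,j}/N$, so $Q$ is plactic.

Finally, composing $\phi$ with $w\mapsto wz^{M|w|}$ preserves $e$ and replaces $\chi_q(x)$ by $\chi_q(x)+M\chi_q(z)$. For large $M$ this achieves (ii) as well.
\end{proof}

Consider now a plactic weighted poset in which all states have the same height $\mu$; each $\Gamma_j$ is an example. For $p\leq q$ put
\begin{gather*}
\bar F(w)_{p,q}=F(w)_{p,q}-|w|\mu/n,\qquad a_i(q)=i\mu/n-\chi_q(c_{[i]}),\\
\delta(p,q)=\sum_i\big(a_i(q)-a_i(p)\big).
\end{gather*}
Let $E_i=c_{[i]}c_{[i+1,n]}$, and for $u=(i_1,\dots,i_\ell)$ let $E_u=E_{i_1}\cdots E_{i_\ell}$.

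\begin{lemma}\label{lem_system}
A plactic weighted poset of constant height is a system in which all comparable pairs are good. We have $\bar F(E_u)_{p,q}\leq\delta(p,q)$, with equality exactly when $u$ traverses $(p,q)$. Moreover, for fixed $k$, all $k$-sequences $u$ give the same element $E_u$ of $\plac{n}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_column}, the $(p,q)$ entries of $\bar F(c_{[i]})$, $\bar F(c_{[i+1,n]})$ and $\bar F(z)$ are respectively the maxima of $-a_i$, $a_i$ and $0$ over $[p,q]$. Since $z=c_{[i+1,n]}c_{[i]}$, we get $a_i(p)-a_i(q)\leq0$, which is (S1). Hence $\bar F(E_i)_{p,q}=a_i(q)-a_i(p)$, and the second assertion follows by matrix multiplication. Similarly the word
$$E=c_{[1]}\cdots c_{[n-1]}\;c_{[2,n]}\cdots c_{[n,n]}$$
satisfies $\bar F(E)_{p,q}=\delta(p,q)$ for all $p\leq q$.

We apply these facts to $\Gamma_j$, where $a_i(S)=ij/n-|S\cap[i]|$. Let $u$ be a sorting sequence for $[n]$ or a $k$-sequence. Let $I_t$ be the set of positions held after $t$ swaps by the entries which started in $[j]$. The $t$th swap replaces $i_t$ by $i_t+1$ if $I_{t-1}$ contains $i_t$ and not $i_t+1$, and otherwise has no effect. The chain of meets $I_t\wedge J$ shows that $u$ traverses $([j],J)$ whenever $J\leq I_\ell$. Conversely, any traversing chain from $[j]$ satisfies $r_t\leq I_t$, by induction on $t$.

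The set $I_\ell$ is the greatest element of $\Gamma_j$, unless $u$ is a $j$-sequence, when it is the unique element covered by the greatest. As the differences of the $a_i$ are integers, we obtain
\begin{equation}\label{eq_values}
\bar\rho_j(E_u)_{[j],J}=\begin{cases}\delta([j],J)-1&\text{if $u$ is a $j$-sequence and $J$ is greatest,}\\ \delta([j],J)&\text{otherwise.}\end{cases}
\end{equation}
By Theorem~\ref{thm_JK}, all $k$-sequences give the same $E_u$, and every sorting sequence for $[n]$ gives $E_u=Ez^{\ell-n+1}$. The latter equation yields $\bar F(E_u)_{p,q}=\delta(p,q)$, which is (S2) for $[l,m]=[n]$.

For general $[l,m]$, restrict the interval $[p,q]$ to the letters in $[l,m]$, which generate a copy of $\plac{m-l+1}$. The hypothesis of (S2) makes the restriction have constant height, and its functions are $a_l,\dots,a_{m-1}$ up to additive constants. So the case just proved applies.
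\end{proof}

\begin{theorem}\label{thm_reduce}
Suppose $\plac{n}$ has a faithful representation of dimension $d$. Then there are systems $Q^\mu$ of rank $n$, of total size at most $d$, such that each $Q^\mu$ has at most $d-|Q^\mu|$ barriers, and for each $k\in[n-1]$ some $Q^\mu$ contains a $k$-critical pair.
\end{theorem}
\begin{proof}
Take $\phi$ and $Q$ from Lemma~\ref{lem_poset}, and let $Q^\mu$ be the subposet of states of height $\mu$. Call a pair $p\leq q$ in $Q^\mu$ bad if a state of greater height lies between $p$ and $q$ in $Q$. Each such state provides one barrier.

By Lemma~\ref{lem_poset}(ii), every finite entry $F(w)_{p,q}$ is attained by a chain using only the states of greatest height in $[p,q]$. Consequently each finite entry of $F(w)$ is the maximum of its entries at a fixed set of good pairs. Also, the entry at a good pair can be computed inside $Q^\mu$. The interval in $Q^\mu$ of a good pair is therefore plactic of constant height, and so $Q^\mu$ is a system by Lemma~\ref{lem_system}.

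Suppose that there is no $k$-critical pair, and fix a $k$-sequence $u$. By Lemma~\ref{lem_system}, $u$ traverses every good pair. For $0<s<N$ consider the words
$$T_s=E_k^{(s)}\,E_u^{(N)}\,z^{(N-s)},$$
whose length does not depend on $s$. In any plactic weighted poset of constant height,
$$\bar F(T_s)_{p,q}=\max_{r\in[p,q]}\Big(s\big(a_k(r)-a_k(p)\big)+N\bar F(E_u)_{r,q}\Big)\leq s\,\delta(p,q)+(N-s)\bar F(E_u)_{p,q}.$$
At a good pair, the choice $r=p$ attains this bound, which equals $N\delta(p,q)$. So $F(T_s)$ does not depend on $s$.

Now let $p$ and $q$ be the least and greatest elements of $\Gamma_k$. By \eqref{eq_values} the bound is $s+N(\delta(p,q)-1)$. It is attained at $r=[k-1]\cup\{k+1\}$, because following the entries which start in $r$ shows that $u$ traverses $(r,q)$. So the $T_s$ are $N-1$ distinct elements of $\plac{n}$.

Each $T_s$ is a product of boundedly many powers of letters, with exponents $s$, $N$ and $N-s$. By Lemma~\ref{lem_powers}, each finite entry of $\phi(T_s)$ is the value at $(N,s)$ of one of finitely many affine functions. For fixed $N$, Lemma~\ref{lem_poset}(i) confines this entry to an interval whose length is bounded independently of $N$. An affine function takes boundedly many values in such an interval as the integer $s$ varies. Hence the number of distinct matrices $\phi(T_s)$ is bounded independently of $N$, which contradicts faithfulness.
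\end{proof}

\section{From Systems to an Exponential Lower Bound}\label{sec_count}

In this section and the next, $n$ denotes the rank of a system and will vary in inductions. Systems have two symmetries. \textit{Reversal} reverses the order and replaces $a_i$ by $-a_i$; it turns type $k$ into type $n-k$. \textit{Reflection} reverses the order and replaces $a_i$ by $-a_{n-i}$; it preserves types. To see this, run a sequence of swaps backwards, and either negate the list or reflect its positions.

A \textit{level} of $Q$ is a set $Q_h=\{q:a_{n-1}(q)=h\}$. With the functions $a_1,\dots,a_{n-2}$ it is a system of rank $n-1$, and it has $c$ barriers if $Q$ does.

\begin{lemma}\label{lem_slice}
Let $(p,q)$ be $k$-critical with $k\in[n-1]$, and put $t=a_{n-1}(p)$ and $s=a_{n-1}(q)$. Then $t<s$. Every state of $[p,q]\cap Q_t$ lies below some $r\in[p,q]\cap Q_t$ for which $(p,r)$ is $k$-critical in $Q_t$. There is also an $r'\in[p,q]\cap Q_s$ for which $(r',q)$ is $(k-1)$-critical in $Q_s$.
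\end{lemma}
\begin{proof}
Let $u=(n-1,\dots,1)$ and let $v$ be a sorting sequence for $[n-1]$, so that $vu$ is one for $[n]$. Given $r_0\in[p,q]\cap Q_t$, traverse $(r_0,q)$ by $vu$, and let $r$ be the state reached after $v$. Then $u$ traverses $(r,q)$. If $k<n-1$ and $v'$ is a $k$-sequence of rank $n-1$, then $v'u$ is a $k$-sequence of rank $n$, so $v'$ cannot traverse $(p,r)$. If $k=n-1$, the type is trivial in $Q_t$. The claim about $Q_s$ follows by reversal.

If $s=t$, then every sorting sequence for $[n-1]$ traverses $(p,q)$. But one of these is a subsequence of a $k$-sequence. For $k<n-1$, take $v'$ followed by $n-1-k$, inside $v'u$. For $k=n-1$, take $v$, inside $v(n-1,\dots,2)$.
\end{proof}

For $0\leq k\leq n$ let $M_k$ be the family of subsets of $[n]$ having as many elements inside $[k]$ as outside it. For $K\subseteq[0,n]$ put $f_n(K)=|\bigcup_{k\in K}M_k|$. Write $C(a,b)=\binom{a+b}{a}$. For $k\leq l$ we have $|M_k\cap M_l|=C(k,n-l)$, and the indices $k$ for which $M_k$ contains a given set form an interval. So if $k_1\leq\dots\leq k_m$ lists $K$, with repetitions allowed, then
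\begin{equation}\label{eq_f}
f_n(K)=\sum_{r\leq m}C(k_r,n-k_r)-\sum_{r<m}C(k_r,n-k_{r+1}).
\end{equation}
For $n\geq2$ we have $f_n([n-1])=2^{n-1}$, the number of subsets of even size. A member of $M_k$ containing both $k$ and $k+1$ lies in no other $M_l$, so
\begin{equation}\label{eq_gain}
f_n(K\cup\{k\})\geq f_n(K)+\binom{n-2}{k-1}\qquad\text{if }k\notin K.
\end{equation}

Suppose that $K\subseteq[n-1]$, and that for each $k\in K$ we are given real numbers $s_k>t_k$. Define
$$K_h=\{k-1:s_k=h\}\cup\{k:t_k=h\},\qquad\Delta=\sum_hf_{n-1}(K_h)-f_n(K).$$
Consecutive elements $k<l$ of $K$ are \textit{joined} if $t_k=s_l$, and \textit{parallel} if $s_k=s_l$ and $t_k=t_l$.

\begin{lemma}\label{lem_paths}
We have $\Delta\geq0$. If $k<l$ are consecutive in $K$ and not joined, then:
\begin{itemize}
\item[(i)] $s_k>s_l$ implies $\Delta\geq C(k-1,n-l)$, and $t_k>t_l$ implies $\Delta\geq C(k,n-l-1)$;
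\item[(ii)] if $k$ and $l$ are not parallel, then $\Delta\geq C(k-1,n-l-1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K=\{k_1<\dots<k_m\}$, and put $h_{2r-1}=s_{k_r}$, $h_{2r}=t_{k_r}$, $v_{2r-1}=k_r-1$ and $v_{2r}=k_r$. Call $(i,j)$ an \textit{arc} if $j$ is the first index after $i$ with $h_j=h_i$. By \eqref{eq_f} and Pascal's rule,
$$\Delta=\sum_{r<m}C(v_{2r},\,n-1-v_{2r+1})-\sum_{\text{arcs }(i,j)}C(v_i,\,n-1-v_j).$$
Here $C(a,b)$ counts the paths from the origin to $(a,b)$ with steps $\sE=(1,0)$ and $\sN=(0,1)$. We shall inject the paths counted by the second sum into those counted by the first.

Attach each arc $(i,j)$ to an index $r$ with $i\leq2r<j$, as follows. If $i$ is even, take $2r=i$. If $i$ is odd, let $2r+1$ be the first index after $i$ with $h_{2r+1}\geq h_i$; this index is odd because every $h_{2g-1}$ exceeds $h_{2g}$. Extend each path belonging to the arc by the \textit{tail}
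$$\sN^{\,v_j-v_{2r+1}}\,\sE^{\,v_{2r}-v_i},$$
which gives a path counted by the $r$th term. It suffices to show that, among the arcs attached to $r$, no tail is a suffix of another.

An attached arc with $i$ odd has $h_{2r}<h_i\leq h_{2r+1}$. So if $h_{2r}=h_{2r+1}$, then $(2r,2r+1)$ is the only attached arc. Otherwise the arc with $i=2r$, if there is one, has tail $\sN^b$ with $b\geq1$. The arcs with $i$ odd have tails $\sN^b\sE^a$ with distinct values of $a\geq1$. Such a tail has $b=0$ only if $j=2r+1$, and then its $a$ is the largest, since an attached arc starting at an odd $i'<i$ would give $h_i<h_{i'}\leq h_{2r+1}=h_i$. Thus no tail is a suffix of another, and $\Delta$ is the number of paths missed by the injection.

Now let $k=k_r$ and $l=k_{r+1}$. Note that $\Delta$ is unchanged by the symmetry which replaces each $k$ by $n-k$ and $(s_k,t_k)$ by $(-t_k,-s_k)$. An attached arc with $i$ odd forces $s_k\leq h_i\leq s_l$. So if $s_k>s_l$, all $C(k-1,n-l)$ paths ending in $\sE$ are missed. With the symmetry, this proves (i).

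For (ii), we may assume by (i) and the symmetry that $t_k<t_l$. The $C(k-1,n-l-1)$ paths ending in $\sE\sN$ are all missed unless some tail equals $\sN$. That requires $l+1\in K$ and $s_{l+1}=t_k<t_l$. In this case (i), applied to $l$ and $l+1$, gives $\Delta\geq C(l-1,n-l-1)$, which is enough.
\end{proof}

We say that a system is \textit{marked by $K$} if for each $k\in K$ a $k$-critical pair $(p_k,q_k)$ has been chosen. We then write $H_k=[p_k,q_k]$, and define the \textit{excess} to be
$$\ex(Q)=|Q|-f_n(K).$$
Trivial types can be discarded without changing $f_n(K)$ whenever $K$ has a non-trivial one, and we always do so. Put $t_k=a_{n-1}(p_k)$ and $s_k=a_{n-1}(q_k)$. By Lemma~\ref{lem_slice}, each level $Q_h$ is marked by $K_h$, using pairs lying inside the corresponding intervals $H_k$. If a type arises from two intervals, either pair may be chosen. Summing over all levels,
\begin{equation}\label{eq_ex}
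\ex(Q)=\Delta+\sum_h\ex(Q_h).
\end{equation}

\begin{theorem}\label{thm_count}
Every marked system has non-negative excess.
\end{theorem}
\begin{proof}
This is clear if $K$ has no non-trivial type, as happens in rank $1$. Otherwise use \eqref{eq_ex}, Lemma~\ref{lem_paths} and induction on the rank.
\end{proof}

Since $f_n$ is subadditive, Theorems~\ref{thm_reduce} and~\ref{thm_count} already establish the conjecture of Johnson and Kambites:

\begin{corollary}
Every faithful tropical representation of $\plac{n}$ has dimension at least $2^{n-1}$.
\end{corollary}

\section{The Exact Dimension}\label{sec_exact}

It remains to show that a system of very small excess needs several barriers. Throughout, $Q$ is a marked system of rank $n$. By \textit{junction $k$} we mean a pair of non-trivial types $k,k+1\in K$. We say it is joined or parallel \textit{on the right} if it is so in the sense of Section~\ref{sec_count}, and \textit{on the left} if it is so after reflection. Thus it is joined on the left when $a_1(q_k)=a_1(p_{k+1})$. A bad pair is \textit{between} two intervals if it has one end in each.

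\begin{lemma}\label{lem_three}
Let $n=3$. The interval of a $1$-critical pair $(p,q)$ contains a chain $p<x<y$ whose first step changes only $a_1$ and whose second changes only $a_2$, both strictly. For a $2$-critical pair the steps come in the other order. If $K=\{1,2\}$ and $\ex(Q)=0$, then junction $1$ is joined on one side and parallel on the other, and there is a bad pair between $H_1$ and $H_2$.
\end{lemma}
\begin{proof}
A $1$-critical pair is traversed by $(1,2,1)$ but not by $(2,1)$, so the first two steps of the traversal are non-trivial. Type $2$ is similar.

If $|Q|=4$, the chains in $H_1$ and $H_2$ share two states. These are not their ends, since $(2,1)$ would then traverse $(p_1,q_1)$. So they share a step, and $Q$ is a chain whose steps change $a_1,a_2,a_1$ or $a_2,a_1,a_2$ in turn. Its two ends form a pair which is not traversed by $(2,1,2)$ or $(1,2,1)$ respectively, and which is therefore bad. Hence $H_1$ and $H_2$ are exactly the two three-element chains, and the claims follow.
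\end{proof}

\begin{lemma}\label{lem_dichotomy}
Let $n\geq4$ and $\ex(Q)<\binom{n-3}{k-1}$. Then on each side junction $k$ is joined or parallel, and it is not joined on both sides.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem_paths}(ii) and \eqref{eq_ex}. Suppose the junction is joined on both sides. The level $Q_{t_k}$ then contains two $k$-critical pairs, one in $H_k$ and one in $H_{k+1}$, whose ranges of $a_1$-values have at most a point in common. After reflecting this level, it suffices to prove the following. If a marked system of rank $m\geq3$ has two critical pairs of a non-trivial type $k\in K$, on which $a_{m-1}$ runs from $t$ to $s$ and from $t'$ to $s'$ with $s>t\geq s'>t'$, then its excess is at least $\binom{m-2}{k-1}$.

Apply Lemma~\ref{lem_paths} with $s_k=s$ and $t_k=t'$; each level is still marked by $K_h$. If $s_{k+1}=t$ or $t_{k-1}=s'$, part (i) gives $\Delta\geq\binom{m-2}{k-1}$. Otherwise $k\notin K_t$ and $k-1\notin K_{s'}$, although these levels contain critical pairs of those types. By \eqref{eq_gain} and Theorem~\ref{thm_count}, the levels then have total excess at least $\binom{m-3}{k-1}+\binom{m-3}{k-2}=\binom{m-2}{k-1}$.
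\end{proof}

\begin{lemma}\label{lem_two}
If there is no bad pair between the intervals $H_k$ and $H_{k+1}$ of a junction, then $\ex(Q)\geq\binom{n-3}{k-1}$.
\end{lemma}
\begin{proof}
We use induction on $n$, starting from Lemma~\ref{lem_three}. For $n\geq4$, Lemma~\ref{lem_dichotomy} and reflection allow us to assume that the junction is parallel on the right. Then $H_k$ and $H_{k+1}$ supply types $k,k+1$ to one level and types $k-1,k$ to another. These levels have excess at least $\binom{n-4}{k-1}$ and $\binom{n-4}{k-2}$ respectively; the bound is $0$ when one of the types is trivial. Now add.
\end{proof}

\begin{lemma}\label{lem_tight}
Suppose $\ex(Q)=0$.
\begin{itemize}
\item[(i)] For each non-trivial $k\in K$, the system has only one $k$-critical pair.
\item[(ii)] Each junction $k$ is joined on one side and parallel on the other. If it is joined on the right, then $p_{k+1}\leq p_k\leq q_{k+1}\leq q_k$. If it is joined on the left, then $p_k\leq p_{k+1}\leq q_k\leq q_{k+1}$.
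\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq_ex}, $\Delta=0$ and every level has excess $0$. We use induction on $n$.

(i) For $n=2$ there are just two states. For $n\geq3$ we may assume by reversal that $k\leq n-2$. Suppose two $k$-critical pairs start in different levels. One of these levels, say $Q_t$, is not $Q_{s_{k+1}}$. Marking $Q$ with the other pair gives $k\notin K_t$, so $\ex(Q_t)>0$ by \eqref{eq_gain}, a contradiction. Hence the pairs start in the same level, and so at the same state, by Lemma~\ref{lem_slice} and induction. By reflection they also end at the same state.

(ii) If the junction is joined on the right, then (i), applied to $Q_{t_k}$, shows that the two pairs supplied by Lemma~\ref{lem_slice} both equal $(p_k,q_{k+1})$. This gives the first chain of inequalities, and reflection gives the second. By Lemmas~\ref{lem_three} and~\ref{lem_dichotomy}, it remains to exclude a junction parallel on both sides, with $n\geq4$. By reversal we may take $k\leq n-3$.

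By Lemma~\ref{lem_paths}(ii), all consecutive elements of $K$ are joined or parallel on the right, and every non-empty level has $K_h\neq\emptyset$. So $a_{n-1}$ takes no value strictly between $t_k$ and $s_k$. The corresponding statement holds for $a_1$. It follows that the critical pairs $(p_k,r_k)$ and $(p_{k+1},r_{k+1})$ supplied to $Q_{t_k}$ are parallel on the left. By induction they are joined on the right, so $p_{k+1}\leq p_k$ and $r_{k+1}<r_k$.

The reflected argument gives $q_k\leq q_{k+1}$. Hence $r_k\in H_{k+1}$, and Lemma~\ref{lem_slice} produces $r\geq r_k$ with $(p_{k+1},r)$ critical of type $k+1$ in $Q_{t_k}$. This contradicts (i).
\end{proof}

\begin{lemma}\label{lem_barriers}
Suppose $\ex(Q)=0$ and $K$ contains $m+1$ consecutive non-trivial types, where $1\leq m\leq3$. Then $Q$ cannot have fewer than $m$ barriers.
\end{lemma}
\begin{proof}
Say that a barrier $j$ \textit{touches} a set if that set meets $A_j\cup B_j$. By Lemma~\ref{lem_tight}, the intervals of a junction can be named $[p,q]$ and $[p',q']$ with $p\leq p'\leq q\leq q'$. By Lemma~\ref{lem_two} there is a bad pair between them. It does not run from the second to the first, as it would then lie in $[p',q]$. So $p\in A_j$ and $q'\in B_j$ for some $j$, which we call a barrier of the junction. It does not touch the overlap $[p',q]$.

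Suppose first that all the junctions are joined on the same side. The intervals can then be listed so that both their starting points and their end points increase. For a barrier $j$ of a junction, all intervals up to the junction meet $A_j$, and all later ones meet $B_j$. So the $m$ junctions have distinct barriers, and each of these touches all $m+1$ intervals.

Otherwise, since $m\leq3$, we may assume after reflection that exactly one junction $k$ is joined on the right. The others are parallel on the right and joined on the left. The level $Q_{t_k}$ then receives $m$ consecutive non-trivial types, one of which has the overlap $W$ of junction $k$ as its interval. The $m-1$ junctions of this level cannot be parallel on the left, so they are joined on the left. By the previous paragraph, $m-1$ distinct barriers touch $W$. A barrier of junction $k$ does not touch $W$, and so is a further one.
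\end{proof}

\begin{lemma}\label{lem_one}
If $Q$ has one barrier and $k,k+1,k+2\in K$ are non-trivial, then $\ex(Q)\geq\binom{n-4}{k-1}$.
\end{lemma}
\begin{proof}
We use induction on $n$; the case $n=4$ follows from Lemma~\ref{lem_barriers}. Let $n\geq5$ and suppose the bound fails. Then $\ex(Q)$ is less than both $\binom{n-3}{k-1}$ and $\binom{n-3}{k}$. By Lemma~\ref{lem_two}, there are bad pairs between $H_{k+1}$ and each of $H_k$ and $H_{k+2}$. So $H_k$ and $H_{k+2}$ meet the same one of $A_1$ and $B_1$, and there is no bad pair between them.

Lemma~\ref{lem_dichotomy} applies to both junctions. Suppose that on some side, say the right, one is joined and the other parallel. Then $t_k=s_{k+2}$, and this level receives types $k$ and $k+1$ from $H_k$ and $H_{k+2}$. By Lemma~\ref{lem_two} its excess is at least $\binom{n-4}{k-1}$, a contradiction.

Hence on some side both junctions are parallel. Two levels then each receive three consecutive types, and induction gives $\ex(Q)\geq\binom{n-5}{k-1}+\binom{n-5}{k-2}=\binom{n-4}{k-1}$, again a contradiction.
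\end{proof}

One small case needs a separate argument.

\begin{lemma}\label{lem_four}
A system of rank $4$ with no bad pairs, marked by $\{1,2,3\}$, has at least $10$ states.
\end{lemma}
\begin{proof}
Suppose $|Q|\leq9$, and abbreviate $|Q_h|$ to $\|h\|$. A level containing a critical pair of type $1$ or $2$ has at least $3$ states, and one containing both types has at least $5$, by Lemma~\ref{lem_three}. Type $1$ occurs in the levels $t_1$ and $s_2$, and type $2$ in the levels $t_2$ and $s_3$. So $t_1=s_2$ or $t_2=s_3$, and by reversal we may assume the former.

We claim that if $\|s_1\|+\|t_2\|=4$, then $\|s_2\|\geq5$, and $\|s_2\|\geq6$ when $s_3=s_2$. Let $Y\subseteq H_1$ and $Y'\subseteq H_2$ be the three-element chains in $Q_{s_2}$ given by Lemma~\ref{lem_three}. We may assume they meet, so that $p_2\leq q_1$. Traverse this pair by $(1,2,3,1,2,1)$. The traversal passes directly from $Q_{t_2}$ to $Q_{s_1}=\{q_1\}$, and no state of $Q_{t_2}$ differs from $p_2$ in $a_1$ alone. Hence $a_1(q_1)=a_1(p_2)$; call this value $b$.

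Now $a_1\leq b$ on $Y$ and $a_1\geq b$ on $Y'$. Since the chains meet, the upper two states of $Y$ have $a_1=b$. The lowest state of $Y$ has $a_1<b$, and the upper two of $Y'$ have $a_1>b$. This gives five states. If there are no others, then no $2$-critical pair of this level starts with $a_1<b$, as that needs two such states. Nor does one start with $a_1\geq b$, as the subsystem on which $a_1\geq b$ would then have four states and both types. The claim follows.

If $s_3=s_2$, the claim gives $|Q|\geq10$. If $s_3=t_2$, the claim and its reversal give $\|s_1\|+\|t_2\|+\|s_2\|+\|t_3\|\geq10$. If $s_3\notin\{s_1,s_2,t_2\}$, then $|Q|\geq1+3+3+3$. So $s_3=s_1$, and there are three levels, each of size $3$. Then $Q\setminus H_2$ is the level $Q_{s_1}$, on which $a_1$ is not constant. But the reflected argument shows that $a_1$ is constant on $Q\setminus H_2$.
\end{proof}

\begin{theorem}\label{thm_main}
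The least dimension of a faithful tropical representation of $\plac{n}$ is $2^{n-1}+3$ for every $n\geq6$. For $n=1,2,3,4$ it is $1,2,5,10$ respectively. In all these ranks it is attained by upper triangular matrices. For $n=5$ it is $18$ or $19$.
\end{theorem}
\begin{proof}
Ranks $1$ and $2$ were dealt with in Section~\ref{sec_prelim}, and the upper bounds for $n\geq3$ are Theorem~\ref{thm_upper}. Given a faithful representation of dimension $d$, take the systems of Theorem~\ref{thm_reduce}, and assign each $k\in[n-1]$ to a system containing a $k$-critical pair.

Suppose that some $k$ and $k+1$ are assigned to different systems. Adding the bounds of Theorem~\ref{thm_count} counts $M_k\cap M_{k+1}$ at least twice, so $d\geq2^{n-1}+\binom{n-1}{k}\geq2^{n-1}+n-1$, which suffices.

Otherwise a single system $Q$ is marked by $[n-1]$. If $c$ is its least number of barriers, then
$$d\ \geq\ 2^{n-1}+\ex(Q)+c.$$
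Let $n\geq6$. If $c=0$, Lemma~\ref{lem_two} with $k=2$ gives $\ex(Q)\geq n-3\geq3$. If $c=1$, Lemma~\ref{lem_one} with $k=2$ gives $\ex(Q)\geq n-4\geq2$. If $c=2$, Lemma~\ref{lem_barriers} gives $\ex(Q)\geq1$. So $\ex(Q)+c\geq3$ in every case.

For $n=3$, Lemma~\ref{lem_two} gives $\ex(Q)+c\geq1$. For $n=4$, Lemmas~\ref{lem_four} and~\ref{lem_one} give $\ex(Q)+c\geq2$. For $n=5$, Lemmas~\ref{lem_two} and~\ref{lem_one} give $\ex(Q)+c\geq2$.
\end{proof}

In rank $5$, Lemma~\ref{lem_barriers} excludes a system of excess $0$ with two barriers. A representation of dimension $18$ would therefore yield a system with $18$ states and no bad pairs, or one with $17$ states and one barrier. We expect that neither exists, but we have not proved this.

\begin{question}
Is $d(5)=19$, so that $d(n)=2^{n-1}+\min(n-2,3)$ for every $n\geq2$?
\end{question}

\end{document}
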